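\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathcal Z}

\begin{document}

\title[Rotating rings and many-lobed drops]{Instability of Rotating Liquid Rings and Many-Lobed Drops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C42, 49Q10, 76B45}

\begin{abstract}
We study the stability of closed embedded surfaces in ${\bf R}^3$ whose mean curvature satisfies $2H=\Lambda+\frac a2R^2$, where $R$ is the distance to a fixed axis and $a>0$. These are the shapes of a rigidly rotating liquid held together by surface tension. We prove that all of Plateau's rings, the solutions that are tori of revolution, are unstable. We also prove that a solution of any genus which has a rotational symmetry of order $k\ge3$, and is not a surface of revolution, has at least $2k-5$ unstable directions. It follows that the stable drops with a rotational symmetry of order at least three are exactly the convex spheroids up to one critical value of the rotation parameter. These results hold whether the angular velocity or the angular momentum is prescribed.

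Without any assumption of symmetry, we show that a stable rotating drop has genus at most five.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the question of which equilibrium shapes of a rotating liquid drop are stable. The question goes back to Plateau \cite{Pl}, who spun a drop of oil in a liquid of the same density and saw it flatten and open into a ring. Gulliver \cite{G} proved that ring shaped equilibria exist, and the axially symmetric figures were classified by Hynd and McCuan \cite{HM} and by Elms, Hynd, L\'opez and McCuan \cite{EHLM}. There are many other equilibria, among them the drops of high genus constructed by Kapouleas \cite{K}. The analytical work on stability has concentrated on the spheroids, which lose their stability to a two-lobed perturbation; see Chandrasekhar \cite{C}, Ross \cite{R}, and Ross and Brulois \cite{RB}. An, Ma and Wang \cite{AMW} recently proved coercivity of the energy and linear dynamical stability for slowly rotating spheroids.

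What is known about the stability of the other figures comes mostly from computation. Brown and Scriven \cite{BS} followed the families with two, three and four lobes that branch from the spheroids, and found stable shapes only in the first of these. Rings were examined numerically by Heine \cite{He} and by Nurse, Coriell and McFadden \cite{NCM}. A very thin ring breaks up like a long cylinder, but this mechanism gives no information about a thick one. As far as we know, it has not been proved that all rings are unstable, nor that a drop with three or more lobes is unstable however far it is from a spheroid. We prove both statements, and obtain in Theorem \ref{main} the complete list of stable drops having a rotational symmetry of order at least three. We do not classify the stable drops with less symmetry, which by the computations in \cite{BS} include two-lobed ones, but Theorem \ref{genus} bounds their genus.

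Let the liquid fill a bounded region $U\subset{\bf R}^3$ with smooth connected boundary $\Sigma$, and let it turn about the $x_3$-axis with angular velocity $\Omega\ne0$. We choose units in which the density and the surface tension equal one, and we put $a:=\Omega^2$ and $R:=\sqrt{x_1^2+x_2^2}$. We write $\A$ for the area of $\Sigma$, $\V$ for the volume of $U$, and
$$\I_i:=\int_Ux_i^2\,dV\quad(i=1,2),\qquad \I:=\I_1+\I_2,\qquad T:=\frac a2\,\I .$$
Thus $\I$ is the moment of inertia and $T$ is the kinetic energy.

If the angular velocity is prescribed, the energy of the drop is $\A-\frac a2\I$. If the angular momentum $J$ is prescribed, it is $\A+J^2/(2\I)$, and then $a=J^2/\I^2$. In both problems the volume is fixed, so the equilibria are the critical points of
\begin{equation}\label{E}
\E:=\A-\frac a2\,\I-\Lambda\V
\end{equation}
for constants $a$ and $\Lambda$. Let $\nu$ be the outward unit normal and let $H$ be the mean curvature, normalized so that $H=1$ on the unit sphere. A variation with normal velocity $f$ has $\delta\E=\int_\Sigma(2H-\frac a2R^2-\Lambda)f\,d\Sigma$. The equilibrium equation is therefore
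\begin{equation}\label{EL}
2H=\Lambda+\frac a2R^2 .
\end{equation}
By a \emph{rotating drop} we mean a closed, connected, embedded surface satisfying (\ref{EL}) with $a>0$. Such a surface is real analytic, by elliptic regularity.

By a theorem of Wente \cite{W}, a rotating drop has a horizontal plane of symmetry, and each vertical line that meets $U$ cuts it in a single segment. We take this plane to be $x_3=0$, so that
$$U=\{x:\ (x_1,x_2)\in D,\ |x_3|<u(x_1,x_2)\}$$
for a plane domain $D$. The boundary $\Gamma:=\partial D=\Sigma\cap\{x_3=0\}$ is a finite union of disjoint analytic Jordan curves, along which $\nu$ is horizontal. Vertical projection maps $\Sigma^+:=\Sigma\cap\{x_3\ge0\}$ homeomorphically onto $\overline D$.

We will need the balance laws obtained by varying $\Sigma$ through affine maps. They are the virial relations used by Chandrasekhar \cite{C}.

\begin{prop}\label{virial}
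For every rotating drop and for $i=1,2$,
\begin{equation}\label{vir}
\int_Ux_i\,dV=0,\qquad \int_\Sigma\nu_i^2\,d\Sigma=\frac{\A+2T}3-a\I_i,\qquad \A-4T=\frac32(\Lambda\V-T).
\end{equation}
\end{prop}

\begin{proof}
Let $E_1,E_2,E_3$ be the standard basis. The variation field $E_i$ gives $0=\delta\E=-a\int_Ux_i\,dV$. The fields $x_iE_i$, $i=1,2$, and $x_3E_3$ give
$$\A-\int_\Sigma\nu_i^2\,d\Sigma=\Lambda\V+T+a\I_i,\qquad \A-\int_\Sigma\nu_3^2\,d\Sigma=\Lambda\V+T .$$
Hence $\int\nu_i^2=\int\nu_3^2-a\I_i$. Since $|\nu|=1$, we get $\int\nu_3^2=(\A+2T)/3$, and the last two formulas in (\ref{vir}) follow.
\end{proof}

The sign of $\A-4T$ will settle the case of the rings. We show in Section 2 that it is negative for every ring, and in Section 3 that it is positive for every stable drop.

\section{Profile curve analysis}

In this section $\Sigma$ is a rotating drop that is a surface of revolution about the $x_3$-axis. Then $D$ is a disc or an annulus and $u=u(R)$. We will see in Lemma \ref{nu3}, independently of this section, that $\nu_3>0$ where $x_3>0$, so $u$ is smooth in $D$. The radial component of the normal,
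$$v(R):=\frac{-u'}{\sqrt{1+u'^2}},$$
is continuous up to the boundary, and the principal curvatures are $v'$ and $v/R$. Equation (\ref{EL}) reads $(Rv)'=\Lambda R+\frac a2R^3$, so
\begin{equation}\label{con}
v=\frac\Lambda2R+\frac a8R^3-\frac CR
\end{equation}
for a constant $C$. This classical first integral is the conservation law associated with vertical translations; see \cite{L}, and see \cite{PP} for its derivation as a flux, which also covers helicoidal surfaces.

\subsection{Case I: $D$ is a disc}
We call these drops \emph{spheroids}. Here $C=0$. Let $R_e$ be the radius of $D$ and put $\sigma:=aR_e^3/8$, a number that does not change under dilations. After a dilation we have $R_e=1$, and the condition $v(1)=1$ gives
\begin{equation}\label{sph}
v=(1-\sigma)R+\sigma R^3,\qquad a=8\sigma,\qquad\Lambda=2(1-\sigma).
\end{equation}
In particular $\Lambda>0$ if and only if $\sigma<1$.

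Conversely, let $\Lambda$ and $a$ be any positive numbers and let $C=0$. Then $v'>0$, and the equations
\begin{equation}\label{angle}
v(R)=\sin\varphi,\qquad\frac{dx_3}{d\varphi}=-\frac{\sin\varphi}{v'(R)},\qquad x_3(\pi/2)=0,\qquad 0\le\varphi\le\pi,
\end{equation}
define the profile curve of a strictly convex spheroid, which depends smoothly on $(\Lambda,a)$. Its element of arc length is $ds=d\varphi/v'(R)$.

\begin{mydef}
For $0<\sigma<1$, we denote by $\Sigma_\sigma$ the spheroid given by (\ref{sph}) and (\ref{angle}).
\end{mydef}

\begin{lem}\label{vol}
For fixed $a>0$ and for $\Lambda>0$, the volume enclosed by the spheroid (\ref{angle}) satisfies $\partial\V/\partial\Lambda<0$.
\end{lem}

\begin{proof}
We have
$$\V=2\pi\int_0^{\pi/2}\frac{R^2}{v'(R)}\sin\varphi\,d\varphi=2\pi\int_0^{\pi/2}\Big(\frac\Lambda{2R^2}+\frac{3a}8\Big)^{-1}\sin\varphi\,d\varphi .$$
At fixed $\varphi$, $\partial R/\partial\Lambda=-R/(2v')<0$. So $\Lambda/R^2$ has positive derivative, and the integrand has negative derivative.
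\end{proof}

\begin{lem}\label{ratio}
Let $p_\sigma(\varphi):=Rv'/v$ be the ratio of the principal curvatures of $\Sigma_\sigma$. Then $p_\sigma(0)=1$, and for $0<\varphi\le\pi/2$ the function $p_\sigma(\varphi)$ is strictly increasing both in $\varphi$ and in $\sigma$.
\end{lem}

\begin{proof}
By (\ref{sph}),
\begin{equation}\label{p}
p_\sigma=1+\frac{2\sigma R^2}{1-\sigma+\sigma R^2}=1+\frac{2\sigma R^3}{\sin\varphi}.
\end{equation}
The first expression increases with $R$, hence with $\varphi$. Since $\sin\varphi=R-\sigma R(1-R^2)$ and $R\le1$, the value of $R$ at fixed $\varphi$ does not decrease when $\sigma$ increases. So the second expression increases with $\sigma$.
\end{proof}

\subsection{Case II: $D$ is an annulus}
We call these drops \emph{rings}. If $D=\{r_1<R<r_2\}$, then $r_1>0$, $v(r_1)=-1$ and $v(r_2)=1$. Since $u$ vanishes at both ends of the interval, the profile curve satisfies the period condition
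\begin{equation}\label{period}
\int_{r_1}^{r_2}\frac{v\,dR}{\sqrt{1-v^2}}=0 .
\end{equation}

\begin{prop}\label{ring}
Every ring satisfies $T>\A/4$.
\end{prop}

\begin{proof}
By (\ref{vir}) we must show that $T>\Lambda\V$, so we may assume $\Lambda>0$. Then $v(r_1)=-1$ forces $C>0$. Define $c>0$ by $C=\frac{3a}8c^4$. From (\ref{con}),
\begin{equation}\label{dv}
v'=\frac\Lambda2+\frac{3a}8\Big(R^2+\frac{c^4}{R^2}\Big)>0,\qquad v''=\frac{3a}4R\Big(1-\frac{c^4}{R^4}\Big).
\end{equation}
We will show that $2\Lambda/a<c^2\le\I/\V$.

For $0<t<1$ let $r_-(t)<r_+(t)$ be the radii at which $v=-t$ and $v=t$. Taking $v$ as the variable of integration, we can write (\ref{period}) as
$$\int_0^1\Big(\frac1{v'(r_+(t))}-\frac1{v'(r_-(t))}\Big)\frac{t\,dt}{\sqrt{1-t^2}}=0 .$$
Hence $v'(r_+)=v'(r_-)$ for some $t\in(0,1)$. By (\ref{dv}) this means that $r_+r_-=c^2$. For this value of $t$, (\ref{con}) gives
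$$0=\frac{v(r_+)+v(r_-)}{r_++r_-}=\frac\Lambda2+\frac a8\big((r_+-r_-)^2+r_+r_-\big)-\frac C{r_+r_-}>\frac\Lambda2-\frac a4c^2 ,$$
which is the first inequality.

Next we integrate by parts, using $u(r_1)=u(r_2)=0$:
$$\int_{r_1}^{r_2}u\,v''\,dR=-\int_{r_1}^{r_2}u'v'\,dR=\int_{-1}^1\frac{t\,dt}{\sqrt{1-t^2}}=0 .$$
The volume of the part of $U$ between the radii $R$ and $R+dR$ is $4\pi uR\,dR$. So by (\ref{dv}) this identity says that $\int_UR^{-4}\,dV=c^{-4}\V$. Jensen's inequality for the convex function $t\mapsto t^{-2}$ now gives
$$\Big(\frac\I\V\Big)^{-2}\le\frac1\V\int_UR^{-4}\,dV=c^{-4},$$
which is the second inequality. Therefore $T=\frac a2\I>\Lambda\V$.
\end{proof}

\section{Second variation}

We return to an arbitrary rotating drop. Put
$$q:=|d\nu|^2+a(x_1\nu_1+x_2\nu_2),\qquad L[f]:=\Delta f+qf,\qquad \B(f,h):=\int_\Sigma(\nabla f\cdot\nabla h-qfh)\,d\Sigma,$$
and $\B[f]:=\B(f,f)$. For any variation of $\Sigma$ with normal velocity $f$,
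\begin{equation}\label{sv}
\delta\Big(2H-\frac a2R^2\Big)=-L[f],\qquad\delta^2\E=\B[f];
\end{equation}
see \cite[Section 2]{L} or \cite[Section 3]{PP}. If the term $-\frac a2\I$ in (\ref{E}) is replaced by $J^2/(2\I)$, the second variation gains the term $J^2\I^{-3}(\delta\I)^2=a\I^{-1}(\delta\I)^2$. As usual for a free drop, the variations are required to preserve the volume and to keep the center of mass on the axis. Thus we consider the spaces
$$\Z:=\Big\{f\in H^1(\Sigma):\int_\Sigma f=\int_\Sigma x_1f=\int_\Sigma x_2f=0\Big\},\qquad \Z':=\Big\{f\in\Z:\int_\Sigma R^2f=0\Big\}.$$

\begin{mydef}
A rotating drop is \emph{stable at fixed angular velocity} if $\B\ge0$ on $\Z$. It is \emph{stable at fixed angular momentum} if
$$\B[f]+\frac a\I\Big(\int_\Sigma R^2f\,d\Sigma\Big)^2\ge0\quad\text{for all }f\in\Z .$$
It is \emph{weakly stable} if $\B\ge0$ on $\Z'$, and \emph{unstable} otherwise. Its \emph{index} is the largest dimension of a subspace of $\Z'$ on which $\B$ is negative definite.
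\end{mydef}

Each of the three kinds of stability implies the next one, so an unstable drop is unstable for both physical problems.

Let $\psi:=x_1\nu_2-x_2\nu_1$ be the normal velocity of the rotation about the axis. It is even in $x_3$, and it vanishes identically only for surfaces of revolution. Applying the first formula in (\ref{sv}) to this rotation and to the translations, we obtain
\begin{equation}\label{jac}
L[\psi]=0,\qquad L[\nu_3]=0,\qquad L[\nu_i]=ax_i\quad(i=1,2).
\end{equation}

\begin{lem}\label{nu3}
We have $\nu_3>0$ on $\Sigma^+\setminus\Gamma$. Moreover $\B[f]\ge0$ for every $f\in H^1(\Sigma)$ that vanishes on $\Gamma$.
\end{lem}

\begin{proof}
Wente's theorem gives $\nu_3\ge0$ on $\Sigma^+$, and $\nu_3=1$ at a highest point. The first claim follows from (\ref{jac}) and the strong maximum principle. Thus $\nu_3$ is a positive Dirichlet eigenfunction of $-L$ on $\Sigma^+$, and the lowest Dirichlet eigenvalue is zero. The same is true on the lower half of $\Sigma$.
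\end{proof}

\subsection{Rings}
Linear deformations are the basis of Chandrasekhar's treatment of the spheroids \cite{C}. We use a horizontal shear, which is admissible for a drop of any shape.

\begin{prop}\label{shear}
A weakly stable rotating drop satisfies $T<\A/4$ and $\Lambda>0$.
\end{prop}

\begin{proof}
Rotate the coordinates about the axis so that $\int_Ux_1x_2\,dV=0$, and consider the variation $x\mapsto x+tx_2E_1$. Its normal velocity is $f=x_2\nu_1$. For every polynomial $P$ we have $\int_\Sigma Pf\,d\Sigma=\int_Ux_2\,\partial_1P\,dV$. This vanishes for $P=1,x_1,x_2,R^2$, by (\ref{vir}) and the choice of coordinates. So $f\in\Z'$.

Along the variation the volume is constant, and
$$\I(t)=\I+t^2\I_2,\qquad\A(t)=\int_\Sigma\sqrt{1-2t\nu_1\nu_2+t^2\nu_1^2}\;d\Sigma .$$
By (\ref{sv}) and (\ref{vir}),
$$\B[f]=\int_\Sigma(\nu_1^2-\nu_1^2\nu_2^2)\,d\Sigma-a\I_2=\frac{\A-4T}3-\int_\Sigma\nu_1^2\nu_2^2\,d\Sigma .$$
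The last integral is positive, because the Gauss map of a closed embedded surface is onto. So $\B[f]\ge0$ implies $\A>4T$. Then $\Lambda\V>T>0$ by (\ref{vir}).
\end{proof}

Propositions \ref{ring} and \ref{shear} together prove the following.

\begin{thm}\label{rings}
Every ring is unstable.
\end{thm}

\subsection{Drops with three or more lobes}
We now build test functions from the nodal domains of $\psi$. This is Courant's argument, and its use with a rotational Jacobi field is familiar from isoperimetric problems; see for instance \cite{HMRR}. As there are four constraints, we need six nodal domains. We must find them without knowing the genus and without assuming a vertical plane of symmetry, so a nodal domain may wind around the axis.

Since $\psi$ is even in $x_3$, we can regard it as a continuous function on $\overline D$. By a \emph{nodal domain} we mean a connected component of $\{\psi\ne0\}\subset\overline D$.

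\begin{lem}\label{sign}
If $\Sigma$ is not a surface of revolution, then $\psi$ takes both signs on every component of $\Gamma$.
\end{lem}

\begin{proof}
Along a component of $\Gamma$ with arc length $s$ we have $\psi=\pm\frac12\,d(R^2)/ds$, so $\psi$ has mean value zero on it. Suppose $\psi$ vanished on the whole component. Its conormal derivative vanishes there as well, because $\psi$ is even in $x_3$. Uniqueness in the Cauchy problem for the analytic equation $L[\psi]=0$ would then give $\psi\equiv0$.
\end{proof}

\begin{lem}\label{nodal}
Suppose that $\Sigma$ is invariant under the rotation $\rho$ of angle $2\pi/k$ about the axis, $k\ge2$, and is not a surface of revolution. Then $\psi$ has at least $2k$ nodal domains.
\end{lem}

\begin{proof}
We may assume that there are finitely many nodal domains. They are permuted by $\rho$, which preserves the sign of $\psi$. None of them contains the origin, since $\psi=0$ on the axis. For each nodal domain $W$, the set $W\cap D$ is open and connected. We say that $W$ is \emph{encircling} if $W\cap D$ contains a Jordan curve that has the origin in its interior.

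A nodal domain $W$ that is not encircling has $k$ distinct images under the powers of $\rho$. Indeed, suppose $\rho^jW=W$ with $0<j<k$, and join a point $x$ to $\rho^jx$ by a polygonal path in $W\cap D$. The change $\alpha$ of the polar angle along this path is congruent to $2\pi j/k$ modulo $2\pi$, so $\alpha\ne0$. The path and its images under $\rho^j,\rho^{2j},\dots,\rho^{(k-1)j}$ form a closed polygon in $W\cap D$ along which the angle changes by $k\alpha$. This polygon contains a simple closed polygon with nonzero winding number, so $W$ is encircling.

If no nodal domain is encircling, the orbit of a positive one and the orbit of a negative one give $2k$ nodal domains.

Otherwise, choose one Jordan curve as above in each encircling domain. These curves are disjoint and surround the origin, so they are nested. Let $\gamma_1$ be the outermost and $\gamma_2$ the innermost; they may coincide. The outer boundary curve $\Gamma_1$ of $D$ lies outside $\gamma_1$. We claim that some component $\Gamma_2$ of $\Gamma$ lies inside $\gamma_2$. If not, the closed disc bounded by $\gamma_2$ is contained in $D$. On the part of $\Sigma^+$ above this disc, Lemma \ref{nu3} and (\ref{jac}) give
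$$\operatorname{div}\big(\nu_3^2\,\nabla(\psi/\nu_3)\big)=0 .$$
The function $\psi/\nu_3$ has a strict sign on $\gamma_2$ and vanishes at the origin, which contradicts the maximum principle.

By Lemma \ref{sign}, for $i=1,2$ there is a nodal domain $W_i$ that meets $\Gamma_i$ and on which the sign of $\psi$ is opposite to its sign on $\gamma_i$. Then $W_i$ is disjoint from $\gamma_i$. So $W_1$ lies outside $\gamma_1$ and $W_2$ lies inside $\gamma_2$. By the choice of $\gamma_1$ and $\gamma_2$, neither domain is encircling, and each has an orbit with $k$ elements. The two orbits are different, because every image of $W_1$ meets $\Gamma_1$ and $W_2$ does not.
\end{proof}

\begin{thm}\label{lobes}
Suppose that a rotating drop is invariant under a rotation of order $k\ge3$ about the axis and is not a surface of revolution. Then its index is at least $2k-5$. In particular it is unstable.
\end{thm}

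\begin{proof}
Choose $2k$ nodal domains $W_j$. Let $\psi_j$ equal $\psi$ on the part of $\Sigma$ that projects onto $W_j$, and zero elsewhere. These Lipschitz functions are linearly independent. We have $\B(\psi_i,\psi_j)=0$ for $i\ne j$, and $\B[\psi_j]=\B(\psi,\psi_j)=0$ by (\ref{jac}). So their span meets $\Z'$ in a space $N$ of dimension at least $2k-4$ on which $\B$ vanishes.

The restriction of $\B$ to $\Z'$ has discrete spectrum with respect to the $L^2$ inner product. Write $\Z'=\Z'_-\oplus\Z'_0\oplus\Z'_+$ according to the sign of the eigenvalues. If $f\in N$ has no component in $\Z'_-$, then $\B[f]=0$ forces $f\in\Z'_0$. This means that $L[f]$ is, in the weak sense, a linear combination of $1,x_1,x_2$ and $R^2$, so $f$ is real analytic. As $f$ equals a constant multiple of $\psi$ on an open set, it does so on all of $\Sigma$. Thus the projection $N\to\Z'_-$ has a kernel of dimension at most one, and $\dim\Z'_-\ge2k-5$.
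\end{proof}

\subsection{Spheroids and the classification}
It remains to examine the surfaces $\Sigma_\sigma$. Their loss of stability to a two-lobed perturbation is classical \cite{C,R,RB}. We need to know that this is the only mode that matters and that stability is lost exactly once, and we include a proof of these facts.

Let $\theta$ be the polar angle. Let $\mu(\sigma)$ be the lowest eigenvalue of $-L$ on $\Sigma_\sigma$ among functions of the form $F(R)\cos2\theta$. It depends continuously on $\sigma$, and the corresponding $F$ can be taken positive for $0<R\le1$.

\begin{lem}\label{modes}
If $\mu(\sigma)<0$, then $\Sigma_\sigma$ is unstable. If $\mu(\sigma)\ge0$, then $\Sigma_\sigma$ is stable at fixed angular velocity.
\end{lem}

\begin{proof}
The first claim holds because $F\cos2\theta\in\Z'$. For the second, split $f\in\Z$ into its odd part with respect to $x_3$ and the Fourier modes $F(R)\cos m\theta$, $F(R)\sin m\theta$ of its even part. These pieces lie in $\Z$ and are $\B$-orthogonal. On the odd part $\B\ge0$ by Lemma \ref{nu3}. By symmetry we only need to consider the cosine modes. For $m\ge2$ we have $\B[F\cos m\theta]\ge\B[F\cos2\theta]\ge0$.

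Let $m=0$ or $m=1$. In the space $X_m$ of all $H^1$ functions $F(R)\cos m\theta$, those that vanish on $\Gamma$ form a hyperplane. By Lemma \ref{nu3}, $\B$ is not negative definite on any two dimensional subspace of $X_m$. Consequently, if $h\in X_m$ and $\B[h]<0$, then $\B[f]\ge0$ for every $f\in X_m$ with $\B(f,h)=0$.

For $m=1$ take $h=\nu_1$. By (\ref{jac}), $\B[h]=-a\V<0$, and $\B(f,h)=-a\int x_1f=0$ for $f\in\Z$. For $m=0$ let $h$ be the normal velocity of the family (\ref{angle}) as $\Lambda$ increases with $a$ fixed. By (\ref{sv}), $L[h]=-1$. Hence $\B(f,h)=\int f=0$ for $f\in\Z$, and $\B[h]=\int h=\partial\V/\partial\Lambda<0$ by Lemma \ref{vol}.
\end{proof}

\begin{lem}\label{cross}
If $0<\tau<\sigma<1$ and $\mu(\sigma)=0$, then $\mu(\tau)>0$.
\end{lem}

\begin{proof}
We use the variable $\varphi$ of (\ref{angle}), so that $v=\sin\varphi$ on every spheroid, and a dot denotes $d/d\varphi$. Write $p=p_\sigma$. Since $\nu_1=v\cos\theta$, (\ref{jac}) gives $L[v\cos2\theta]=(aR-3v/R^2)\cos2\theta$ away from the poles. For a smooth function $f=vg(\varphi)\cos2\theta$ that is even in $x_3$, an integration by parts along the upper half of the profile curve yields
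$$\B[f]=2\pi\int\Big(v^2g_s^2+\Big(\frac{3v^2}{R^2}-aRv\Big)g^2\Big)R\,ds .$$
The boundary term $Rvv_sg^2$ vanishes at the pole and at the equator. Now $ds=R\,d\varphi/(pv)$, and $aR^3=4(p-1)v$ by (\ref{p}). Therefore
\begin{equation}\label{form}
\B[f]=2\pi\int_0^{\pi/2}\Big(pv^3\dot g^2+v\Big(\frac7p-4\Big)g^2\Big)d\varphi .
\end{equation}

Let $f$ be the eigenfunction with eigenvalue $\mu(\sigma)=0$. Then $g>0$ on $(0,\pi/2]$, $\dot g(\pi/2)=0$, and
\begin{equation}\label{ode}
\frac d{d\varphi}(pv^3\dot g)=v\Big(\frac7p-4\Big)g .
\end{equation}
The indicial roots of (\ref{ode}) at $\varphi=0$ are $1$ and $-3$, so $g$ has a simple zero there. Put $z:=pv\dot g/g$. Then $z(0)=1$, $z(\pi/2)=0$, and
\begin{equation}\label{ric}
v\dot z+2z\cos\varphi=\frac{7-z^2}p-4 .
\end{equation}
By Lemma \ref{ratio}, $7/p-4$ is decreasing. So $pv^3\dot g$, which vanishes at both ends of the interval, first increases and then decreases. It follows that $z\ge0$. At an interior maximum of $z$, (\ref{ric}) gives $7-z^2\ge4p\ge4$. Hence $z^2\le3$ on $[0,\pi/2]$.

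Finally let $f_1=vg_1\cos2\theta$ be the eigenfunction on $\Sigma_\tau$ with eigenvalue $\mu(\tau)$. By (\ref{ric}),
$$0=\int_0^{\pi/2}\frac d{d\varphi}(v^2zg_1^2)\,d\varphi=\int_0^{\pi/2}\Big(2v^2zg_1\dot g_1+v\Big(\frac{7-z^2}{p_\sigma}-4\Big)g_1^2\Big)d\varphi .$$
We subtract this from the integral in (\ref{form}), written for $\Sigma_\tau$, and complete the square:
$$\frac{\B[f_1]}{2\pi}=\int_0^{\pi/2}\Big(p_\tau v^3\Big(\dot g_1-\frac{zg_1}{p_\tau v}\Big)^2+v(7-z^2)\Big(\frac1{p_\tau}-\frac1{p_\sigma}\Big)g_1^2\Big)d\varphi .$$
This is positive by Lemma \ref{ratio}.
\end{proof}

\begin{prop}\label{star}
The function $\mu$ has exactly one zero $\sigma_*$ in $(0,1)$. It is positive for $\sigma<\sigma_*$ and negative for $\sigma>\sigma_*$, and $0.44<\sigma_*<0.46$.
\end{prop}

\begin{proof}
By Lemma \ref{cross} and continuity, it is enough to show that $\mu(0.44)>0>\mu(0.46)$. In terms of $R$,
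$$L[F\cos2\theta]=\Big((1-v^2)\Big(F''+\frac{F'}R\Big)-vv'F'+\Big(v'^2+\frac{v^2-4}{R^2}+aRv\Big)F\Big)\cos2\theta .$$
Put $t=R^2$ and $b=1-\sigma$, and let $f=t(1+\kappa t)\cos2\theta$ with $\kappa>0$. Substituting (\ref{sph}), we find $L[f]=4tP(t)\cos2\theta$, where
$$P(t)=2\sigma^2t^2-b^2+\kappa\Big(3-\frac92b^2t-8b\sigma t^2-\frac52\sigma^2t^3\Big).$$
If $f_1$ is the eigenfunction with eigenvalue $\mu(\sigma)$, then $\mu(\sigma)\int f_1f=-\int f_1L[f]$. So whenever $P$ has a strict sign on $[0,1]$, $\mu(\sigma)$ has the opposite sign.

For $\sigma=0.44$ and $\kappa=1/10$ we have exactly
$$P(t)=-0.0136-t\,(0.14112-0.19008\,t+0.0484\,t^2).$$
The quadratic in parentheses decreases on $[0,1]$ to the value $-0.00056$, so $P<0$. For $\sigma=0.46$ and $\kappa=1/8$ we have exactly
$$P(t)=0.0834-0.164025\,t+0.1748\,t^2-0.066125\,t^3 .$$
Here $P'$ has negative discriminant, so $P$ decreases, and $P\ge P(1)=0.02805>0$ on $[0,1]$.
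\end{proof}

\begin{thm}\label{main}
Let $\Sigma$ be a rotating drop, of any genus, that is invariant under a rotation of order at least three about the axis. The following are equivalent.

{\bf i.)} $\Sigma$ is stable at fixed angular velocity.

{\bf ii.)} $\Sigma$ is stable at fixed angular momentum.

{\bf iii.)} $\Sigma$ is weakly stable.

{\bf iv.)} Up to a dilation and a vertical translation, $\Sigma$ is one of the strictly convex spheroids $\Sigma_\sigma$ with $0<\sigma\le\sigma_*$.
\end{thm}

\begin{proof}
We have already noted that (i) implies (ii) and that (ii) implies (iii). Assume (iii). By Theorem \ref{lobes}, $\Sigma$ is a surface of revolution, and by Theorem \ref{rings} it is a spheroid. Proposition \ref{shear} gives $\Lambda>0$, so $\Sigma$ is a dilation of $\Sigma_\sigma$ for some $\sigma\in(0,1)$. Lemma \ref{modes} and Proposition \ref{star} give $\sigma\le\sigma_*$, which proves (iv). The same two results show that (iv) implies (i).
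\end{proof}

\begin{rem}
If an isometry $\Phi$ of ${\bf R}^3$ preserves a rotating drop, then $R^2\circ\Phi-R^2$ is a harmonic polynomial that vanishes on $\partial U$, so it is zero. Hence $\Phi$ preserves the axis, and it also fixes the center of mass. Since the reflection in $x_3=0$ is always a symmetry, Theorem \ref{main} shows that a weakly stable drop is either one of the spheroids in (iv), or has at most the eight symmetries of a triaxial ellipsoid.
\end{rem}

\subsection{Drops with no symmetry}
Our last result uses only the number of constraints and the fact that $\Sigma^+$ is a planar domain.

\begin{thm}\label{genus}
A weakly stable rotating drop has genus at most five. A rotating drop that is stable at fixed angular velocity has genus at most three.
\end{thm}

\begin{proof}
Let $n=4$ in the first case and $n=3$ in the second. Then $\B\ge0$ on a subspace of $H^1(\Sigma)$ of codimension at most $n$. We show in the appendix that this implies
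\begin{equation}\label{mass}
\int_\Sigma q\,d\Sigma\le16\pi n .
\end{equation}
Let $\mathsf g$ be the genus and $K$ the Gaussian curvature. Since $|d\nu|^2=4H^2-2K$, the Gauss--Bonnet formula and the divergence theorem give
$$\int_\Sigma q\,d\Sigma=4\int_\Sigma H^2\,d\Sigma+8\pi(\mathsf g-1)+2a\V .$$
Marques and Neves \cite{MN} proved that $\int H^2\ge2\pi^2$ for every closed embedded surface of positive genus in ${\bf R}^3$. So if $\mathsf g\ge1$, then $\mathsf g<2n+1-\pi$, that is, $\mathsf g\le2n-3$.
\end{proof}

\begin{rem}
We expect that every weakly stable drop has genus zero, but we have not proved this. A counterexample would have genus at most five and no rotational symmetry of order greater than two.
\end{rem}

\section{Appendix}

Here we prove (\ref{mass}). We use the theorem of Karpukhin, Nadirashvili, Penskoi and Polterovich \cite{KNPP}: for every smooth metric on the two-sphere, the eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ of the Laplacian satisfy $\lambda_n\cdot{\rm Area}\le8\pi n$. The potential $q$ need not be positive. That a potential of variable sign can be replaced by a positive one in estimates of this kind was discovered by Grigor'yan, Nadirashvili and Sire \cite{GNS}. We give a direct argument adapted to our setting.

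Suppose that $\int_\Sigma q>16\pi n$, and let $\bar q>0$ be the mean value of $q$. We will find a subspace of $H^1(\Sigma)$ of dimension $n+1$ on which $\B$ is negative definite. This is impossible if $\B\ge0$ on a subspace of codimension at most $n$.

For a positive integer $m$, minimize
$$\B[h]+\frac2{m+2}\int_\Sigma|h|^{m+2}\,d\Sigma$$
among the functions $h\in H^1(\Sigma)$ that are even in $x_3$. This functional is coercive and weakly lower semicontinuous, and it is negative on small positive constants. So it has a nonzero minimizer $h\ge0$. This function solves $L[h]=h^{m+1}$, and it is therefore smooth and positive. At a maximum point of $h$ the equation gives $h^m\le\max q$. Dividing the equation by $h$ and integrating, we get
$$\int_\Sigma h^m\,d\Sigma=\int_\Sigma\Big(q+\frac{|\nabla h|^2}{h^2}\Big)d\Sigma\ge\bar q\A .$$
Put $w:=h^{m+2}/\max h^2$. By Jensen's inequality,
$$\int_\Sigma w\,d\Sigma\ge\Big(\frac{\bar q}{\max q}\Big)^{2/m}\int_\Sigma q\,d\Sigma .$$
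Since $w$ is even, we can fix $m$ so large that $\eta:=8\pi n/\int_{\Sigma^+}w<1$. For every $f\in H^1(\Sigma)$ we have
\begin{equation}\label{gs}
\B[hf]=\int_\Sigma\big(h^2|\nabla f|^2-h^{m+2}f^2\big)d\Sigma\le(\max h^2)\int_\Sigma\big(|\nabla f|^2-wf^2\big)d\Sigma .
\end{equation}

Attach a disc to each boundary curve of $\Sigma^+$. This produces a sphere $M$, to which we extend the metric of $\Sigma^+$ smoothly. Choose smooth positive functions $w_j$ on $M$ that equal $w$ on $\Sigma^+$ and tend to zero in $L^2(M\setminus\Sigma^+)$. We apply the theorem of \cite{KNPP} to the metric of $M$ multiplied by $w_j$. Since the Dirichlet integral is conformally invariant, there is a space $Y_j$ of smooth functions on $M$, of dimension $n+1$, such that
$$\int_M|\nabla f|^2\le\eta\int_Mw_jf^2\quad\text{for all }f\in Y_j .$$
The expression $\int_M|\nabla f|^2+\int_{\Sigma^+}wf^2$ is the square of an equivalent norm on $H^1(M)$, and $H^1(M)$ embeds in $L^4(M)$. Hence
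$$\int_{M\setminus\Sigma^+}w_jf^2\le\epsilon_j\Big(\int_M|\nabla f|^2+\int_{\Sigma^+}wf^2\Big),\qquad\epsilon_j\to0 .$$
For large $j$ it follows that
$$\int_M|\nabla f|^2\le\eta'\int_{\Sigma^+}wf^2\quad\text{for all }f\in Y_j,\qquad\eta':=\frac{\eta(1+\epsilon_j)}{1-\eta\epsilon_j}<1 .$$
In particular no nonzero $f\in Y_j$ vanishes identically on $\Sigma^+$. Restrict the functions of $Y_j$ to $\Sigma^+$, extend them evenly to $\Sigma$, and multiply them by $h$. By (\ref{gs}), $\B$ is negative definite on the resulting space, which has dimension $n+1$. This proves (\ref{mass}).

\end{document}
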